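# Extreme points of Lipschitz-free balls: a short proof through lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Aliaga's description of the extreme points of the unit ball of the Lipschitz-free space over a proper metric space, including the fact that they are exposed and preserved. We show that the kernel of an extreme point is a lattice, and the max–min argument of the Stone–Weierstrass theorem then shows that the point is a molecule. No measure theory, compactifications or theory of supports are used. One more lemma gives the theorem of Aliaga, Pernecká and Smith that extreme points are molecules over every complete metric space.

## 1. Introduction

Let $(M,d)$ be a complete metric space with at least two points and a base point $0$. Let $\mathrm{Lip}_0(M)$ be the space of real Lipschitz functions vanishing at $0$, normed by the Lipschitz constant $L(f)$. The *Lipschitz-free space* $\mathcal F(M)$ is the closed span of the evaluations $\delta_x$ in $\mathrm{Lip}_0(M)^*$. Its *molecules* are the unit vectors
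$$m_{xy}=\frac{\delta_x-\delta_y}{d(x,y)},\qquad x\ne y .$$
An extreme point of the unit ball $B_{\mathcal F(M)}$ is *preserved* if it is also extreme in $B_{\mathcal F(M)^{**}}$. The space $M$ is *proper* if its closed balls $B(x,r)$ are compact.

**Theorem A** (Aliaga [1]). *Let $M$ be proper. The extreme points of $B_{\mathcal F(M)}$ are exactly the molecules $m_{pq}$ such that*
$$d(p,x)+d(x,q)>d(p,q)\quad\text{for all }x\in M\setminus\{p,q\}.\tag{$*$}$$
*All of them are exposed points and preserved extreme points.*

**Theorem B** (Aliaga, Pernecká and Smith [6]). *For every complete $M$, each extreme point of $B_{\mathcal F(M)}$ is a molecule.*

### Previous proofs

Weaver proved that preserved extreme points are molecules (see [11]). The proof of Theorem A in [1] represents an extreme point by a Radon measure on the Stone–Čech compactification of $\{(x,y):x\neq y\}$. It shows that this measure has no mass at infinity, reweights it, and relates its support to the support of the functional. It also imports the following results:

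- the theory of supports in $\mathcal F(M)$ [3, 5];
- a criterion for a measure to define an element of $\mathcal F(M)$ [4];
- the description of finitely supported extreme points [3];
- the theorems on exposed molecules [5, 9] and on preserved extreme molecules [2, 3].

The proof of Theorem B in [6] uses Smith's Choquet theory for free spaces [10] to reduce to the compact case of Theorem A, so it does not simplify [1]. I know of no earlier proof of Theorem A that is simpler than the original.

### What is new

The theorems are known, and the contribution is their proof. The new intermediate statement is that **the kernel of an extreme point is a lattice**.

The reason is a sign condition. The numbers $m_{xy}(f^+)$ and $m_{xy}(f^-)$ cannot both be positive, because one of $f^+,f^-$ vanishes at $x$. Splitting finite convex combinations of molecules transfers this property to extreme points.

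Sections 3–5 prove all of Theorem A in four short lemmas, using none of the results listed above. Besides the duality $\mathcal F(M)^*=\mathrm{Lip}_0(M)$, we quote only three textbook facts:

- the Hahn–Banach theorem;
- McShane's theorem that a real Lipschitz function extends from any subset with the same constant;
- Mazur's theorem that a compact subset of a Banach space has compact closed convex hull.

Section 6 is not needed for Theorem A. It proves Theorem B with one additional lemma in place of the Choquet theory.

### Borrowed ideas

Weighting molecules by a function of one endpoint, and comparing the result with a multiplication operator, comes from [1]. The max–min argument is that of Kakutani and Stone; see [11] for its use in Lipschitz spaces. The closedness of the set of molecules is known [7]. The function $g$ in Section 5 is due to Ivakhno, Kadets and Werner [8], and Petitjean and Procházka [9] used it to expose molecules. Selecting a representation that minimizes a cost satisfying the triangle inequality, as in Section 6, follows an idea of Smith [10]. Everything we need from these sources is proved below.

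## 2. Conventions

Write $f^+=\max\{f,0\}$ and $f^-=(-f)^+$. Every $\phi\in\mathrm{Lip}_0(M)^*$ acts on all Lipschitz functions by $\phi(f)=\phi(f-f(0))$. Thus $\ker\phi$ contains the constants. We use two elementary observations.

**(P)** *If a net $(f_i)$ has bounded Lipschitz constants and converges pointwise to $f$, then $m(f_i)\to m(f)$ for every $m\in\mathcal F(M)$.* This is clear for $m\in\operatorname{span}\{\delta_x\}$, and follows in general by density.

An *average* is an operation $E[\psi]=\sum_{i=1}^k\lambda_i\psi(x_i,y_i)$, where $\lambda_i\ge0$, $\sum\lambda_i=1$ and $x_i\ne y_i$. We apply it to scalar or vector functions $\psi$ of the pair $(x,y)$.

**(C)** *For every $m\in B_{\mathcal F(M)}$ there are averages $E_n$ with $E_n[m_{xy}]\to m$ in norm.* Indeed, $L(f)=\sup m_{xy}(f)$, so by Hahn–Banach the ball is the closed convex hull of the molecules.

## 3. The kernel of an extreme point is a lattice

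**Lemma 1.** *Let $M$ be proper and let $E_n[m_{xy}]\to m$. Let $h:M\to[0,1]$ be Lipschitz with bounded support, let $R\ge1$, and put*
$$\omega(x,y)=\begin{cases}h(x)&\text{if }d(x,y)\le R,\\0&\text{otherwise.}\end{cases}$$
*Then $E_n[\omega\, m_{xy}]$ has a norm convergent subsequence.*

*Proof.* Let $h$ vanish outside $B(0,N)$. For $f\in\mathrm{Lip}_0(M)$ we have $L(hf)\le(1+NL(h))L(f)$. The adjoint of $f\mapsto hf$ therefore restricts to a bounded operator $T$ on $\mathcal F(M)$ with $T\delta_x=h(x)\delta_x$. Put
$$z(x,y)=Tm_{xy}-\omega(x,y)m_{xy}=\begin{cases}\dfrac{h(x)-h(y)}{d(x,y)}\,\delta_y&\text{if }d(x,y)\le R,\\[2ex]\dfrac{h(x)\delta_x-h(y)\delta_y}{d(x,y)}&\text{otherwise.}\end{cases}\tag{1}$$
The coefficients of $\delta_x$ and $\delta_y$ are bounded, and each vanishes unless its point lies in the compact ball $B(0,N+R)$. So $z$ takes its values in a compact set. By Mazur's theorem, $E_n[z]$ has a convergent subsequence. Along it, $E_n[\omega\, m_{xy}]=TE_n[m_{xy}]-E_n[z]$ converges too. ∎

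**Lemma 2.** *If $M$ is proper and $m$ is an extreme point of $B_{\mathcal F(M)}$, then $\ker m$ is closed under finite maxima and minima.*

*Proof.* It suffices to show that $m(f)=0$ implies $m(f^+)=0$. Suppose not. Replacing $m$ by $-m$ if necessary, we have $m(f^+)=m(f^-)>0$. For $N\in\mathbb N$ put
$$k=\min\{f,\,N-d(\cdot,0)\},\qquad a=(k-1/N)^+,\qquad h=\min\{1,Nk^+\}.$$
By (P), $m(a)\to m(f^+)$ as $N\to\infty$. Fix $N$ with $m(a)>1/N$, and define $\omega$ as in Lemma 1 with $R=N^2$. For all $x\ne y$,
$$\omega(x,y)\,m_{xy}(f^-)\le0,\qquad (1-\omega(x,y))\,m_{xy}(a)\le 1/N.\tag{2}$$
The first inequality holds because $h(x)>0$ implies $f^-(x)=0$. The second holds for $d(x,y)\le N^2$ because $h(x)<1$ implies $a(x)=0$, and for $d(x,y)>N^2$ because $0\le a\le N$.

Take averages with $E_n[m_{xy}]\to m$. By Lemma 1 we may assume that $E_n[\omega\,m_{xy}]$ converges to some $u\in\mathcal F(M)$. Then $E_n[(1-\omega)m_{xy}]\to m-u$. The terms of these two sequences have norms at most $E_n[\omega]$ and $1-E_n[\omega]$, so
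$$\|u\|+\|m-u\|\le1=\|m\| .$$
It follows that $u=\|u\|\,m$. Indeed, unless $u=0$ or $u=m$, the extreme point $m$ is a proper convex combination of $u/\|u\|$ and $(m-u)/\|m-u\|$.

Averaging (2) and passing to the limit gives
$$u(f^-)\le0,\qquad (m-u)(a)\le1/N .$$
Since $m(f^-)>0$, the first inequality forces $u=0$. The second then contradicts $m(a)>1/N$. ∎

## 4. Only molecules have lattice kernels

**Lemma 3.** *Let $M$ be complete and let $m\in\mathcal F(M)$ have norm one. If $\ker m$ is closed under finite maxima and minima, then $m$ is a molecule.*

*Proof.* We first show that $m$ is a limit of molecules. Otherwise there is $\eta>0$ with $\|m_{xy}-m\|\ge2\eta$ for all $x\ne y$. For $t\ge0$ we have $|1-t|\le\|m_{xy}-tm\|$, and hence $\|m_{xy}-tm\|\ge\eta$. Exchanging $x$ and $y$ gives the same bound for $t<0$. By Hahn–Banach there are functions $g_{xy}\in\ker m$ with $m_{xy}(g_{xy})=1$ and $L(g_{xy})\le1/\eta$.

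Let $f$ be 1-Lipschitz. The function
$$f_{xy}=f(y)+m_{xy}(f)\,\bigl(g_{xy}-g_{xy}(y)\bigr)$$
lies in $\ker m$, is $1/\eta$-Lipschitz, and agrees with $f$ at $x$ and $y$. So for each finite $F\subset M$ with at least two points,
$$f_F=\max_{x\in F}\ \min_{y\in F\setminus\{x\}}f_{xy}$$
lies in $\ker m$, is $1/\eta$-Lipschitz, and agrees with $f$ on $F$. By (P), $m(f)=\lim_Fm(f_F)=0$. Thus $m=0$, a contradiction.

It remains to see that the set of molecules is closed. If $\|m_{xy}-m_{x'y'}\|\le\varepsilon<1$, then
$$d(x,x')\le\varepsilon\,d(x,y),\qquad d(y,y')\le\varepsilon\,d(x,y).\tag{3}$$
To see this, test against $(r-d(\cdot,x))^+$ with $r=\min\{d(x,y),d(x,x')\}$. This gives $r\le\varepsilon\,d(x,y)$, which proves the first inequality. The second is symmetric.

Now let $m_{x_ny_n}\to m$. We may assume that all terms are within $1/3$ of the first. By (3), $d(x_n,y_n)/d(x_1,y_1)\in[1/3,5/3]$. By (3) again, $(x_n)$ and $(y_n)$ are Cauchy. Their limits $p,q$ are distinct, and $m=m_{pq}$. ∎

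## 5. Exposed and preserved points

**Lemma 4.** *If $M$ is proper and $p\neq q$ satisfy $(*)$, then $m=m_{pq}$ is an exposed point of $B_{\mathcal F(M)}$ and an extreme point of $B_{\mathcal F(M)^{**}}$.*

*Proof.* Rescale the metric so that $d(p,q)=1$. Put
$$\sigma=d(\cdot,p)+d(\cdot,q)\ge1,\qquad g=d(\cdot,q)/\sigma .$$
We have the identity
$$\sigma(x)\sigma(y)\bigl(g(x)-g(y)\bigr)=\bigl(d(x,q)-d(y,q)\bigr)d(y,p)+\bigl(d(y,p)-d(x,p)\bigr)d(y,q).$$
Its right side has modulus at most $d(x,y)\sigma(y)$. By symmetry,
$$|g(x)-g(y)|\le\frac{d(x,y)}{\max\{\sigma(x),\sigma(y)\}}.\tag{4}$$
In particular $L(g)=m(g)=1$. Let $U_r$ be the union of the open balls of radius $r>0$ about $p$ and $q$.

*Claim. If $\phi\in B_{\mathcal F(M)^{**}}$ and $\phi(g)=1$, then $\phi(f)=0$ for every Lipschitz $f$ that vanishes on some $U_r$.*

By $(*)$ and properness, there is $c>1$ with $\sigma\ge c$ outside $U_r$. Choose $t>0$ with $tL(f)\le1-1/c$. Then $g\pm tf$ are 1-Lipschitz: for pairs inside $U_r$ the function $f$ vanishes, and for all other pairs (4) bounds the slope of $g$ by $1/c$. Hence $1\pm t\phi(f)\le1$, which proves the claim.

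*The point $m$ is exposed.* Let $u\in B_{\mathcal F(M)}$ with $u(g)=1$. If $f(p)=f(q)=0$, the truncations $(f-1/n)^+-(f+1/n)^-$ vanish near $p$ and $q$, so $u(f)=0$ by the claim and (P). For arbitrary Lipschitz $f$, apply this to $f-f(q)-m(f)g$ to get $u(f)=m(f)$. So $g-g(0)$ exposes $m$.

*The point $m$ is preserved.* Let $m=\frac12(\phi_1+\phi_2)$ with $\phi_i\in B_{\mathcal F(M)^{**}}$. Then $\phi_i(g)=1$. Fix a Lipschitz function $e$ equal to $1$ near $p$ and to $0$ near $q$.

Let $f$ be 1-Lipschitz, let $t\ge2$, and put $k=f+te$, so that $m(k)\ge1$. For small $r$, the function $k$ is 1-Lipschitz on each of the two balls forming $U_r$. Hence
$$L(k|_{U_r})\le\frac{m(k)+2r}{1-2r}.$$
By the claim, $\phi_i(k)$ does not change when $k$ is replaced by a McShane extension of $k|_{U_r}$. Letting $r\to0$ gives $\phi_i(k)\le m(k)$ for $i=1,2$. Both are equalities, since $m$ is the mean of $\phi_1$ and $\phi_2$. Thus $\phi_i(f+te)=m(f+te)$ for all $t\ge2$, so $\phi_i(f)=m(f)$. Hence $\phi_1=\phi_2=m$. ∎

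**Proof of Theorem A.** By Lemmas 2 and 3, every extreme point is a molecule $m_{pq}$. It satisfies $(*)$, because a point $x$ violating $(*)$ gives the proper convex combination
$$m_{pq}=\frac{d(p,x)}{d(p,q)}\,m_{px}+\frac{d(x,q)}{d(p,q)}\,m_{xq}$$
of two distinct molecules. Lemma 4 gives the converse and the remaining assertions. ∎

## 6. Removing properness

Lemma 2 used properness only through Lemma 1. In a general complete space, the conclusion of Lemma 1 still holds if the averages are chosen well.

**Lemma 5.** *Let $M$ be complete and let $m\in\mathcal F(M)$ have norm one. There are averages $E_n$ with $E_n[m_{xy}]\to m$ for which the conclusion of Lemma 1 holds for all $h$ and $R$.*

*Proof.* For a finite set $F\subset M$ containing $0$, consider the following functions of $(x,y)$, where $d=d(x,y)$:
$$s_F=d(x,F)+d(y,F),\qquad w=\frac1{1+d},\qquad w_F=\frac1{1+d+s_F}.$$
The product $d\,w_F$ is a metric on $M$ (a variant of the Steinhaus transform). Indeed, let $a=d(x,v)$ and $b=d(v,y)$. Then
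$$(d\,w_F)(x,y)\le\frac{a+b}{1+a+b+s_F(x,y)}\le\frac{a}{1+a+s_F(x,v)}+\frac{b}{1+b+s_F(v,y)},$$
because $d(v,F)\le b+d(y,F)$ and $d(v,F)\le a+d(x,F)$.

*Step 1: choice of the averages.* Let $D\subset\mathcal F(M)\times[0,1]$ be the closed convex hull of the points $(m_{xy},w(x,y))$. By (C) and compactness of $[0,1]$, there is a least $\alpha$ with $(m,\alpha)\in D$. Choose averages with
$$E_n[m_{xy}]\to m,\qquad E_n[w]\to\alpha .$$

*Step 2: for every $\varepsilon>0$ there is a finite $F\ni0$ with*
$$\limsup_n E_n[w-w_F]\le\varepsilon.\tag{5}$$
Since $(m,\alpha-\varepsilon)\notin D$, Hahn–Banach gives $f\in\mathrm{Lip}_0(M)$ and $\lambda,c\in\mathbb R$ with
$$u(f)-\lambda t\le c<m(f)-\lambda(\alpha-\varepsilon)\qquad\text{for all }(u,t)\in D .$$
Taking $(u,t)=(m,\alpha)$ shows that $\lambda>0$, so we may assume $\lambda=1$. Take $f_0$ with $L(f_0)=m(f_0)=1$. Replacing $f$ by $f+|c|f_0$ and $c$ by $c+|c|$, we may also assume $c\ge0$. Thus
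$$m_{xy}(f)\le c+w(x,y)\ \text{ for all }x\ne y,\qquad m(f)>c+\alpha-\varepsilon .$$

Since $w=w_F$ on $F\times F$, the function $f|_F$ is 1-Lipschitz for the metric $cd+d\,w_F$. McShane's theorem, applied to that metric, extends it to a function $f_F$ on $M$ with
$$m_{xy}(f_F)\le c+w_F(x,y)\le c+1\qquad\text{for all }x\ne y .$$
By (P), $m(f_F)>c+\alpha-\varepsilon$ for some $F$. For this $F$,
$$\liminf_nE_n[w_F]\ge m(f_F)-c>\alpha-\varepsilon,$$
which proves (5).

*Step 3: compactness.* Let $h,R,N$ and $z$ be as in Lemma 1 and its proof, and put $K=N+R$. It suffices to show that the bounded sequence $E_n[z]$ is totally bounded.

Let $V_F=\operatorname{span}\{\delta_v:v\in F\}$. Each coefficient in (1) has modulus at most $(L(h)+2)/(1+d)$. A point $v\in\{x,y\}$ with a nonzero coefficient lies in $B(0,K)$, so
$$\operatorname{dist}(\delta_v,V_F)\le d(v,F)\le\min\{K,s_F\}\le(1+K)\frac{s_F}{1+s_F}.$$
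With $C=2(L(h)+2)(1+K)$, which does not depend on $F$, we obtain
$$\operatorname{dist}(z,V_F)\le\frac{C\,s_F}{(1+d)(1+s_F)}\le C\sqrt{\frac{s_F}{(1+d)(1+d+s_F)}}=C\sqrt{w-w_F}.$$
For $F$ as in (5), convexity of the distance and concavity of the square root give
$$\limsup_n\operatorname{dist}(E_n[z],V_F)\le C\sqrt\varepsilon .$$
Since $V_F$ is finite-dimensional and $\varepsilon$ is arbitrary, the bounded sequence $E_n[z]$ is totally bounded. ∎

**Proof of Theorem B.** In the proof of Lemma 2, use the averages supplied by Lemma 5. This shows that the kernel of an extreme point is closed under finite maxima and minima. Now apply Lemma 3. ∎
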